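\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ev}{\operatorname{ev}}

\title[Exact periods of Taylor coefficients]{Exact periods for Taylor coefficients of half-integral weight modular forms}
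\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Guerzhoy, Mertens, and Rolen showed that the normalized Taylor coefficients of a half-integral weight modular form at a CM point are eventually periodic modulo $p^m$, with period dividing $(p-1)p^{m-1}$, if $p>3$ is a split prime satisfying a unit condition. We treat all split primes and prove matching lower bounds. For large $m$, the shortest period that a non-degenerate normalization can achieve is $dp^{m-e}$ with $d\mid p-1$. At primes not dividing the level, $d=p-1$ unless the form is a combination of unary theta series, and $e$ is bounded independently of $p$. For each large $p$ and all CM points outside finitely many fields, $e=1$, and we determine the shortest period for every $m\geq1$.
\end{abstract}
\maketitle

\section{Introduction}
A modular form can be expanded at a cusp or at a point of the upper half-plane $\HH$, and at a CM point the second expansion has an arithmetic of its own. For a form $f$ of weight $k$ and a point $\tau_0=x_0+iy_0$ it reads
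\begin{equation}\label{eqtaylor}
(1-w)^{-k}f\left(\frac{\tau_0-\overline{\tau_0}w}{1-w}\right)=\sum_{n=0}^\infty \partial^nf(\tau_0)\frac{(-4\pi y_0w)^n}{n!}\qquad(|w|<1).
\end{equation}
Here $q=e^{2\pi i\tau}$, $D=q\frac{d}{dq}$, and $\partial^n$ is the $n$th iterate of the raising operator, which is $D-\frac{k}{4\pi y}$ in weight $k$; compare \cite[Proposition 17]{Zagier}.

Throughout, $k\in\frac12+\Z_{\geq0}$, the form $f=\sum_{\nu\geq0}a(\nu)q^\nu\in M_k(\Gamma_1(4N))$ is non-zero with algebraic integer coefficients, and $\tau_0$ is a CM point. Let $\Theta=\sum_{n\in\Z}q^{n^2}$. If $\Omega$ is a non-zero algebraic multiple of $\Theta(\tau_0)$, then the numbers
\[
c(n):=\partial^nf(\tau_0)/\Omega^{2k+4n}
\]
are algebraic, and one can study them modulo powers of a prime $p$.

If $p$ does not split in $\Q(\tau_0)$, the known results say that such sequences eventually vanish modulo $p^m$; see Larson and Smith \cite{LS} in integral weight and Kim and Lee \cite{KL} on $\Gamma_1(4)$. For split primes, Datskovsky and Guerzhoy \cite{DG} obtained Kummer congruences in integral weight from the theory of Katz \cite{Katz}. O'Sullivan and Risager \cite{OR} deduced eventual periodicity from recursions and computed periods for the discriminant function. Motivated by a conjecture of Romik \cite{Romik} on the case $f=\Theta$, $\tau_0=i/2$, Guerzhoy, Mertens, and Rolen proved the following result, in which $E_j$ is the Eisenstein series of weight $j$ with constant term $1$.

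\begin{thm*}[\cite{GMR}]
Suppose that $p>3$ splits in $\Q(\tau_0)$ and that the norm of $E_{p-1}(\tau_0)/\Theta(\tau_0)^{2p-2}$ is a $p$-adic unit. Then, for a suitable $\Omega$,
\[
c\bigl(n+(p-1)p^{m-1}\bigr)\equiv c(n)\pmod{p^m}\qquad(n\geq m\geq1).
\]
\end{thm*}

Romik's sequence has also been treated by elementary methods, by Scherer \cite{Scherer}, Wakhare \cite{Wakhare}, and Krattenthaler and M\"uller \cite{KM}. The last of these papers bounds its period modulo all prime powers and raises the question of optimality. For a general form we know only of upper bounds for the period. In this paper we prove lower bounds that match them.

The period depends on $\Omega$, and a bad choice of $\Omega$ makes $c(n)$ tend to $0$ $p$-adically, so some definitions are needed. Fix an embedding $\Qb\subset\C_p$. Let $v$ be the valuation with $v(p)=1$ and $\cO$ its valuation ring, and write $x\equiv y\pmod{p^t}$ if $v(x-y)\geq t$. Call $\Omega$ \emph{admissible} if $c(n)$ is bounded in $\C_p$ and does not tend to $0$. This determines $\Omega$ up to an algebraic unit of $\cO$. For admissible $\Omega$, call $T\geq1$ a \emph{quasiperiod} modulo $p^m$ if there is $\lambda\in\cO^\times$ with
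\begin{equation}\label{eqquasi}
c(n+T)\equiv\lambda c(n)\pmod{p^m}\qquad\text{for all large }n.
\end{equation}
Equivalently, $T$ is an eventual period for some admissible $\Omega$. Sums and positive differences of quasiperiods are quasiperiods, so the quasiperiods are the multiples of the least one, which we call $Q(p^m)$. Let $n_0(p^m)$ be the least index from which \eqref{eqquasi} holds. We will see that it does not depend on $T$ or $\lambda$.

\begin{theorem}\label{thmmain}
Let $p$ be any prime that splits in $\Q(\tau_0)$. Then an admissible $\Omega$ exists, and there are a divisor $d$ of $p-1$ and an integer $e$ such that
\begin{equation}\label{eqmain}
Q(p^m)=d\,p^{m-e}
\end{equation}
for all large $m$. If $p\nmid 2N$, then the following also hold.
\begin{enumerate}
\item The choice $\Omega=\Theta(\tau_0)$ is admissible and gives $c(n)\in\cO$. The number $\lambda_p=E_{2p-2}(\tau_0)/\Theta(\tau_0)^{4p-4}$ is a unit, and
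\[
c\bigl(n+(p-1)p^{m-1}\bigr)\equiv\lambda_p^{\,p^{m-1}}c(n)\pmod{p^m}\qquad(n\geq m\geq1).
\]
\item We have $e\geq1$. If $a(\nu)=0$ for all quadratic residues $\nu$ modulo $p$, or for all non-residues, then $d=(p-1)/2$. Otherwise $d=p-1$. The first case occurs only if $f$ is a linear combination of unary theta series of weight $1/2$ or $3/2$.
\item Let $s$ be the least positive value of $v(\nu)$ among the $\nu\geq1$ with $a(\nu)\neq0$, or $s=\infty$ if there is none. Then $n_0(p^m)=m/s+O(1)$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Nothing is assumed about the class number or the conductor of $\tau_0$. The proof shows that the unit condition of \cite{GMR} holds for every split $p>3$. For $p\nmid 6N$, the choice $\Omega^{2p-2}=E_{p-1}(\tau_0)$ turns (1) into their congruence. Part (1) is a short deduction from Katz's theory, and the real work lies in the lower bounds.
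\end{remark*}

Our second result makes \eqref{eqmain} uniform in the prime. It shows that no admissible normalization lowers the exponent $m-1$ of \cite{GMR} by more than a constant independent of $p$ and $m$.

\begin{theorem}\label{thmuniform}
There is a constant $C$, depending only on $f$ and $\tau_0$, with the following property. For every split prime $p\nmid2N$ and every embedding $\Qb\subset\C_p$, we have $1\leq e\leq C$, and \eqref{eqmain} holds for all $m\geq C$.
\end{theorem}

At almost all CM points the exponent cannot be lowered at all.

\begin{theorem}\label{thmgeneric}
Let $p$ be sufficiently large in terms of $f$. Then there is a finite set of imaginary quadratic fields such that, whenever $\Q(\tau_0)$ lies outside this set and $p$ splits in it,
\[
Q(p^m)=d_m\,p^{m-1}\qquad\text{for every }m\geq1.
\]
Here $d_m=(p-1)/2$ if $a(\nu)\equiv0\pmod{p^m}$ for all quadratic residues $\nu$, or for all non-residues, and $d_m=p-1$ otherwise. If moreover $a(\nu)$ is a unit for some $\nu$ with $v(\nu)=1$, then $n_0(p^m)=m$ for every $m\geq1$.
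\end{theorem}

\begin{remark*}
Exceptional points exist; see Example \ref{exRomik}. It is natural to ask whether, for \emph{fixed} $f$ and $\tau_0$, one has $Q(p^m)=dp^{m-1}$ for all $m\geq1$ and all large split $p$. We do not prove this. Theorem \ref{thmuniform} gives it up to a bounded change of the exponent and boundedly many values of $m$.
\end{remark*}

Section \ref{secsieve} studies the forms obtained from $f$ by keeping the exponents in one residue class modulo $p$. Its main point is a bound for their order of vanishing that is independent of $p$. In Section \ref{secproofs} we write the $c(n)$ as moments of a measure, following \cite{Katz} and \cite{DG}, and prove the three theorems. The uniformity in Theorem \ref{thmuniform} comes from the fact that the CM values of these forms are Galois conjugates of size $p^{O(1)}$. Section \ref{secexamples} gives examples.

\section{Quasimodular forms and sieved forms of half-integer weight}\label{secsieve}
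Write $\gamma=\left(\begin{smallmatrix}a_\gamma&b_\gamma\\c_\gamma&d_\gamma\end{smallmatrix}\right)$. In weight $j\in\frac12\Z$, the group $\Gamma_1(4)$ acts by
\[
(g|\gamma)(\tau)=J(\gamma,\tau)^{-2j}g(\gamma\tau),\qquad J(\gamma,\tau)=\frac{\Theta(\gamma\tau)}{\Theta(\tau)}=\left(\frac{c_\gamma}{d_\gamma}\right)\sqrt{c_\gamma\tau+d_\gamma},
\]
with the conventions of \cite{Shimura}. Recall that $\Theta$ has no zeros on $\HH$.

For $4\mid M$, a \emph{quasimodular form} of weight $j$ and level $M$ will mean a sum $G=\sum_rF_rE_2^r$, where the $F_r\in M_{j-2r}(\Gamma_1(M))$ have algebraic Fourier coefficients. The coefficients of $G$ lie in a number field and have bounded denominators. Replacing $E_2$ by $E_2^*=E_2-\frac3{\pi y}$ gives the almost holomorphic form $G^*$. The map $G\mapsto G^*$ is multiplicative, $DG$ is quasimodular of weight $j+2$, and $(DG)^*=\partial G^*$; see \cite[Section 5]{Zagier} and \cite[Section 2]{GMR}. At a CM point, $G^*/\Theta^{2j}$ takes an algebraic value, by the integral weight theory applied to $G^2$.

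\begin{lemma}\label{lemgrowth}
Let $F$ be a non-zero form in $M_k(\Gamma_1(M))$. Then $\partial^nF(\tau_0)$ is not $O(R^n)$ for any $R>0$.
\end{lemma}
\begin{proof}
Otherwise the series \eqref{eqtaylor} for $F$ is entire, hence bounded on the unit disc. This gives $F(\tau)=O(|\tau-\overline{\tau_0}|^{-k})$ on $\HH$. Since $F$ has period $1$ and $k>0$, we get $F=0$.
\end{proof}

If we keep only those terms of $f$ whose exponents lie in given classes modulo a power of $p$, we obtain a form on $\Gamma_1(4Np^r)$ for some $r$. In particular, for $\alpha\in\F_p$ and $\zeta=e^{2\pi i/p}$ we put
\begin{equation}\label{eqsieve}
f_\alpha(\tau):=\sum_{\nu\equiv\alpha\ (p)}a(\nu)q^\nu=\frac1p\sum_{j=0}^{p-1}\zeta^{-\alpha j}f\left(\tau+\frac jp\right),\qquad S:=\{\alpha\in\F_p^\times:f_\alpha\neq0\}.
\end{equation}
A \emph{square class} is a coset of the squares in $\F_p^\times$. We abbreviate $\Gamma=\Gamma_1(4N)$.

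\begin{lemma}\label{lemsieve}
Suppose that $p\nmid2N$.
\begin{enumerate}
\item We have $f_\alpha|\gamma=f_{a_\gamma^2\alpha}$ for $\gamma\in\Gamma\cap\Gamma_0(p^2)$.
\item The set $S$ is a square class or all of $\F_p^\times$.
\item Let $p\geq5$, let $\Sigma\subset S$ be a square class, and let $\tau\in\HH$. Then $\partial^nf_\alpha(\tau)\neq0$ for some $\alpha\in\Sigma$ and some $n\leq n_1:=1+\frac{k+1}6[\SL_2(\Z):\Gamma]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be the Legendre symbol modulo $p$ and $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Put $g(\tau)=f(\tau/p)$ and $g_\alpha(\tau)=f_\alpha(\tau/p)$, so that $g_\alpha=\frac1p\sum_j\zeta^{-\alpha j}g|U^j$. Since $2k$ is odd, the formula for $J$ and quadratic reciprocity give
\begin{equation}\label{eqborel}
g|\gamma=\chi(d_\gamma)g\qquad(\gamma\in\Gamma,\ p\mid b_\gamma).
\end{equation}
Thus $\Gamma$ acts on the span $W$ of the translates of $g$ through $\SL_2(\F_p)$, and $W$ is a quotient of the representation $I$ induced from the character $\chi$ of the lower triangular subgroup.

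(1) The matrix $\gamma'=\left(\begin{smallmatrix}a_\gamma&pb_\gamma\\c_\gamma/p&d_\gamma\end{smallmatrix}\right)\in\Gamma$ satisfies $U^j\gamma'\equiv\gamma'U^{jd_\gamma^2}\pmod p$. Hence $g_\alpha|\gamma'=\chi(d_\gamma)g_{a_\gamma^2\alpha}$. It remains to note that $(f_\alpha|\gamma)(\tau)=\chi(d_\gamma)(g_\alpha|\gamma')(p\tau)$.

(2) By (1), $S$ is a union of square classes. If it were empty, $g$ would be fixed by the upper and the lower unipotent matrices. These generate $\SL_2(\F_p)$, contradicting \eqref{eqborel}.

(3) The representation $I$ is the sum of two irreducible representations of dimension $(p+1)/2$, one for each square class. On each of them $U$ has simple eigenvalues, namely $1$ and the $\zeta^\alpha$ with $\alpha$ in that class \cite[Section 5.2]{FH}. Therefore $W$ has a $\Gamma$-stable subspace $W'$ in which the $g_\alpha$, $\alpha\in\Sigma$, form a basis of a hyperplane $H$.

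Let $n$ be the least order of vanishing of these $g_\alpha$ at $p\tau$. Choose $\alpha\neq\beta$ in $\Sigma$. The Wronskian $R=g_\alpha Dg_\beta-g_\beta Dg_\alpha$ is a non-zero modular form of weight $2k+2$ on $\Gamma\cap\Gamma(p)$. For $\gamma\in\Gamma$, the form $R|\gamma$ is the Wronskian of a basis of a plane in $W'$. That plane contains a non-zero element of $H$, so $R|\gamma$ vanishes to order at least $n-1$ at $p\tau$.

With $h=|\SL_2(\F_p)|$, the product of the $h$ translates of $R$ is a non-zero form of weight $(2k+2)h$ on $\Gamma$ with a zero of order at least $(n-1)h$. As $\Gamma$ has no elliptic points, the valence formula gives $n\leq n_1$. Finally, if $f_\alpha$ vanishes to order exactly $n$ at $\tau$, then $\partial^nf_\alpha(\tau)=D^nf_\alpha(\tau)\neq0$.
\end{proof}

The next lemma is essentially due to Bruinier \cite{Bruinier}.

\begin{lemma}\label{lemtheta}
If $p\nmid2N$ and $S\neq\F_p^\times$, then $f$ is a linear combination of unary theta series of weight $1/2$ or $3/2$.
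\end{lemma}
\begin{proof}
For $k=1/2$ this holds for every form \cite{SS}, so let $k\geq3/2$ and $f_\alpha=0$ with $\alpha\neq0$. The diamond operators of level $4N$ can be represented by matrices congruent to $1$ modulo $p^2$, and then they commute with $f\mapsto f_\alpha$. So we may assume that $f$ has a Nebentypus.

Let $A$ be the largest absolute value of a constant term of $f$ at a cusp, and represent such a cusp by a fraction $x$ whose denominator $r$ is prime to $p$. Then $y^k|f(x+iy)|\to Ar^{-k}$ as $y\to0$. For $p\nmid j$, the corresponding limit at $x+j/p$ is at most $A(pr)^{-k}$. Now \eqref{eqsieve} gives $A\leq(p-1)p^{-k}A$, so $f$ is a cusp form.

By \cite{Bruinier}, a form with Nebentypus and level prime to $p$ whose coefficients vanish on a square class modulo $p$ is an eigenform of $T_{p^2}$, with an eigenvalue of absolute value $p^{k-1/2}+p^{k-3/2}$. On the other hand, the Shimura lifts of a cusp form orthogonal to the unary theta series are cusp forms of weight $2k-1$ \cite{Shimura,Cipra}. By Deligne's bound, the eigenvalues on that subspace have absolute value at most $2p^{k-1}$, which is smaller. Hence the component of $f$ in that subspace is zero.
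\end{proof}

\section{Proofs of Theorems \ref{thmmain}, \ref{thmuniform}, and \ref{thmgeneric}}\label{secproofs}
\subsection{Results from Katz's theory}
Let $K$ be an imaginary quadratic field in which $p$ splits. For $\tau\in K\cap\HH$ put
\[
\Lambda_\tau=2\pi i\,\Theta(\tau)^2(\Z\tau+\Z),\qquad \mathcal E_\tau=\C/\Lambda_\tau,
\]
and let $i_M:\mu_M\to\mathcal E_\tau$ send $e^{2\pi i/M}$ to $2\pi i\,\Theta(\tau)^2/M$. The triple $(\mathcal E_\tau,dz,i_M)$ is defined over $\Qb$, and a form $G^*$ of integral weight $j$ and level $M$ takes the value $G^*(\tau)/\Theta(\tau)^{2j}$ on it.

The curve $\mathcal E_\tau$ has good ordinary reduction over $\cO$. The Tate module of its formal group spans a line $\cL$ in $(\Z\tau+\Z)\otimes\Q_p=K\otimes\Q_p$. Isogenies preserve this line, so it is stable under $K$ and independent of $\tau$. We call $\tau$ \emph{adapted to $M$} if $\cL$ contains $1+x\tau$ for some $x\in M\Z_p$. In that case $i_M$ maps the $p$-part of $\mu_M$ into the formal group.

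For a finite formal sum $G=\sum_jG_j$ of quasimodular forms of weights $j$, let $v_q(G)$ be the least valuation of a coefficient of the $q$-series $\sum_jG_j$.

\begin{proposition}[Katz]\label{propKatz}
Let $4\mid M$. To each $\tau$ adapted to $M$ one can attach $\rho\in\C_p^\times$ such that the ring homomorphism
\begin{equation}\label{eqev}
\ev_\tau(G):=\sum_j\rho^{2j}\,G_j^*(\tau)/\Theta(\tau)^{2j}
\end{equation}
has the following properties on sums of forms of integral weights and level $M$.
\begin{enumerate}
\item We have $v(\ev_\tau(G))\geq v_q(G)$, and $\ev_\tau(\Delta)$ is a unit.
\item For $p$ odd and $G$ fixed, equality holds in (1) unless $\Q(\tau)$ belongs to a finite set.
\end{enumerate}
Moreover, if $p\nmid2N$ and $G$ is a modular form of integral weight on $\Gamma_1(4Np^2)$ with algebraic coefficients, then
\begin{equation}\label{eqdiamond}
v_q(G|\gamma)=v_q(G)\qquad(\gamma\in\Gamma\cap\Gamma_0(p^2)).
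\end{equation}
\end{proposition}
\begin{proof}
Let $M_0$ be the prime-to-$p$ part of $M$, and let $R$ be the ring of integers of a finite extension of $\Q_p$. Katz's ring $\VV$ consists of the functions of triples $(\mathcal E,\varphi,i)$ over $p$-adically complete $R$-algebras, where $\varphi$ is an isomorphism from the formal group of $\mathcal E$ to $\widehat{\mathbb G}_m$ and $i:\mu_{M_0}\hookrightarrow\mathcal E$. We use the following facts; see \cite[Chapter V and Section 8.0]{Katz}, \cite[Chapter I]{Gouvea}, and \cite[Chapter 12]{KaM}.
\begin{itemize}
\item An element of $\VV[1/p]$ lies in $\VV$ if and only if its $q$-expansion is integral. For $M_0\geq4$, the reduction of $\VV$ modulo the maximal ideal of $R$ is the union of the coordinate rings of the ordinary parts of the Igusa curves. These curves are geometrically irreducible.
\item A modular form on $\Gamma_1(M)$ over $R[1/p]$ defines an element of $\VV[1/p]$ with the same $q$-expansion. One evaluates it using the differential $\varphi^*(dt/t)$ and the embedding of $\mu_M$ given by $i$ and $\varphi^{-1}$.
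\item The series $E_2$ lies in $\VV$. On a CM curve its value is that of $E_2^*$ at $(\mathcal E,\varphi^*(dt/t))$.
\end{itemize}
The last fact needs no condition on the CM order. The two values are defined by two complements to the Hodge line in $H^1_{\mathrm{dR}}$, the unit root line and the antiholomorphic line. Both are stable under $K$, so they agree.

Since $\tau$ is adapted, we can choose $\varphi$ for $\mathcal E_\tau$ over $\cO$ so that $\varphi^{-1}$ agrees with $i_M$ on the $p$-part of $\mu_M$. Define $\rho$ by $\varphi^*(dt/t)=\rho^{-2}dz$. Then $\ev_\tau$ is evaluation at the resulting triple, which gives (1).

For (2), scale $G$ so that $v_q(G)=0$. Its reduction is a non-zero function on an Igusa curve, so it has finitely many zeros. Each zero is an ordinary curve, and its endomorphism algebra determines $\Q(\tau)$.

Finally, up to a unit factor, $G\mapsto G|\gamma$ is induced by the automorphism of $\VV$ that multiplies $\varphi$ by an element of $\Z_p^\times$. This gives \eqref{eqdiamond}.
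\end{proof}

\subsection{Squaring and the measure in half-integral weight}
In \cite{GMR} one passes to integral weight by multiplying by $\Theta$. We square instead.

\begin{lemma}\label{lemsquare}
The number $\rho$ is a unit. Define $\ev_\tau$ by \eqref{eqev} in all weights. Then Proposition \ref{propKatz} also holds for sums of forms with weights in $\frac12+\Z$.
\end{lemma}
\begin{proof}
Both $\Theta^4$ and $\Delta/\Theta^4$ are holomorphic forms on $\Gamma_0(4)$ with integer coefficients. Their images under $\ev_\tau$ are integral and have a unit as their product, so $\rho^4=\ev_\tau(\Theta^4)$ is a unit. For the second claim, apply the proposition to $G^2$, noting that $v_q(G^2)=2v_q(G)$ and $\ev_\tau(G^2)=\ev_\tau(G)^2$.
\end{proof}

Define $s$ as in Theorem \ref{thmmain}. Fix a level $M=4Np^r$, $r\geq2$, for all the $f_\alpha$ and, if $s<\infty$, for $f^{(s)}=\sum_{v(\nu)=s}a(\nu)q^\nu$.

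\begin{lemma}\label{lemmove}
If $p\nmid2N$, then $\tau_0$ is $\Gamma$-equivalent to a point adapted to $M$. If $p\mid2N$, it suffices to prove Theorem \ref{thmmain} when $\tau_0$ is adapted to $M$ and $S\neq\emptyset$, provided that the $a(\nu)$ are only required to be algebraic.
\end{lemma}
\begin{proof}
Let $x\tau_0+y$ generate $\cL\cap(\Z_p\tau_0+\Z_p)$. By strong approximation there are $\gamma_1,\gamma_2,\ldots\in\SL_2(\Z)$, all congruent modulo $4N$, whose bottom rows tend to $(x,y)$ in $\Z_p^2$. If $p\nmid2N$, we can take them in $\Gamma$. Since $(x,y)\gamma_i^{-1}\to(0,1)$ and $\cL$ is stable under $K$, we have $1+x_i\cdot\gamma_i\tau_0\in\cL$ with $x_i\to0$. So for any $h\in\Q_{>0}$, the point $\gamma_i\tau_0/h$ is adapted to any given level once $i$ is large. This proves the first claim.

Let $f^\flat$ be the weight $k$ transform of $f$ by $\gamma_i^{-1}$. Up to a root of unity it is independent of $i$, and it is a form on a congruence subgroup with algebraic coefficients. Choose $h\in\Q_{>0}$ so that the exponents of $F(\tau)=f^\flat(h\tau)$ are integers, not all divisible by $p$. Then $F\in M_k(\Gamma_1(4N'))$ for some $N'$.

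Put $\tau_1=\gamma_i\tau_0/h$ with $i$ large. The equivariance of $\partial$ gives $\partial^nF(\tau_1)=uz^n\partial^nf(\tau_0)$ with $u,z\in\Qb^\times$. Take $\Omega^4=\Theta(\tau_1)^4/z$. After multiplying $F$ by an algebraic constant, we have $c(n)=\partial^nF(\tau_1)/\Theta(\tau_1)^{2k+4n}$ for all $n$.
\end{proof}

From now on $\tau_0$ is adapted to $M$, $S\neq\emptyset$, and $\Omega=\Theta(\tau_0)$. For $p\nmid2N$, moving $\tau_0$ in its $\Gamma$-orbit changes neither $c(n)$ nor $\lambda_p$. Put $\ev=\ev_{\tau_0}$ and $b=v_q(f)$, so that $b\geq0$ if $p\nmid2N$.

For $\phi\in\Qb[x]$ define $\int\phi\,d\mu=\ev(\phi(D)f)$. The $q$-expansion of $\phi(D)f$ is $\sum\phi(\nu)a(\nu)q^\nu$, so Lemma \ref{lemsquare} gives
\begin{equation}\label{eqbound}
v\left(\int\phi\,d\mu\right)\geq\inf_{\nu\geq0}v\bigl(\phi(\nu)a(\nu)\bigr).
\end{equation}
Polynomials are dense in the continuous functions $\Z_p\to\C_p$. Hence $\mu$ extends to a bounded measure on $\Z_p$, and \eqref{eqbound} holds for all continuous $\phi$. If $G=\sum\phi(\nu)a(\nu)q^\nu$ is itself a quasimodular form of level $M$ and weight in $\frac12+\Z$, the same approximation gives $\int\phi\,d\mu=\ev(G)$. In particular,
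\begin{equation}\label{eqmoments}
\rho^{2k+4n}c(n)=A_n+B_n,\qquad A_n:=\int_{\Z_p^\times}x^nd\mu,\quad B_n:=\int_{p\Z_p}x^nd\mu,
\end{equation}
where $v(A_n)\geq b$ and $v(B_n)\geq n+b$, and
\begin{equation}\label{eqlocal}
\rho^{2k+4n}c_\alpha(n)=\int_{\alpha+p\Z_p}x^nd\mu,\qquad c_\alpha(n):=\frac{\partial^nf_\alpha(\tau_0)}{\Theta(\tau_0)^{2k+4n}}.
\end{equation}

\subsection{Quasiperiods of moments and proof of Theorem \ref{thmmain}}
For a continuous function $\phi:\Z_p^\times\to\C_p$ put
\[
V(\phi)=\inf_{n\geq0}v\left(\int_{\Z_p^\times}x^n\phi\,d\mu\right).
\]
Since $x^{(p-1)p^j}\to1$ uniformly, these integrals form a purely periodic sequence modulo every power of $p$. So the infimum is attained along an arithmetic progression. It is infinite only if the measure $\phi\mu$ vanishes on $\Z_p^\times$.

Let $\cA$ be the closure of $\cO[x]$ in the continuous functions on $\Z_p^\times$. Clearly $V(\psi\phi)\geq V(\phi)$ for $\psi\in\cA$. The indicator function $\one_\alpha$ of $\alpha+p\Z_p$ lies in $\cA$, being the limit of $1-(x-\tilde\alpha)^{(p-1)p^j}$ for a lift $\tilde\alpha$ of $\alpha$. Each $\psi\in\cA$ is constant modulo $p$ on $\alpha+p\Z_p$. If its values there are units, a geometric series shows that $\one_\alpha/\psi\in\cA$, and so
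\begin{equation}\label{eqcut}
V(\one_\alpha\phi)\geq V(\psi\phi).
\end{equation}

By \eqref{eqlocal} and \eqref{eqtaylor}, $V(\one_\alpha)$ is finite for $\alpha\in S$. Hence $V(1)$ is finite, and \eqref{eqmoments} shows that $\Theta(\tau_0)$ is admissible. It also shows that
\begin{equation}\label{eqcrit}
T\text{ is a quasiperiod modulo }p^m\iff V(x^T-\lambda)\geq m\text{ for some }\lambda\in\cO^\times.
\end{equation}
The multiplier in \eqref{eqquasi} is then $\rho^{-4T}\lambda$.

To eliminate $\lambda$, put
\[
\delta(\phi)=\max_{\lambda\in\C_p}V(\phi-\lambda).
\]
The maximum exists. Indeed, choose $n$ with $v(A_n)=V(1)$ and let $\lambda_0=A_n^{-1}\int_{\Z_p^\times}x^n\phi\,d\mu$. For any $\lambda$ we have $V(\lambda_0-\lambda)=v((\lambda_0-\lambda)A_n)\geq V(\phi-\lambda)$, and therefore $V(\phi-\lambda_0)\geq V(\phi-\lambda)$.

The function $\delta$ satisfies the ultrametric inequality, and $\delta(z\phi)=v(z)+\delta(\phi)$ for $z\in\C_p$. Since $V(x^T)=V(1)$, the inequality $V(x^T-\lambda)>V(1)$ forces $\lambda$ to be a unit. Thus for $m>V(1)$,
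\begin{equation}\label{eqcritdelta}
T\text{ is a quasiperiod modulo }p^m\iff\delta(x^T)\geq m.
\end{equation}

Let $d$ be the order of the subgroup of $\F_p^\times$ generated by the ratios of elements of $S$. Put $\kappa=\delta(\log)$, where $\log$ is the $p$-adic logarithm.

\begin{proposition}\label{propperiod}
We have $b+1\leq\kappa<\infty$. For each $m$ we have $Q(p^m)=d'p^j$ with $d'\mid d$ and $j\geq0$. Moreover:
\begin{enumerate}
\item If $m>\max(V(1),\,2\kappa+1-b)$, then $j=m-\lfloor\kappa\rfloor$.
\item If $d'\neq d$, then $V(\one_\alpha)\geq m$ for some $\alpha\in S$. If also $p\nmid2N$, this holds for at least half of the $\alpha\in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
The bound $\kappa\geq b+1$ follows from \eqref{eqbound}. If $\kappa=\infty$, then $(\log x-\lambda)\mu$ vanishes on $\Z_p^\times$ for some $\lambda$. Since $\log x-\lambda$ has finitely many zeros, $\mu$ is a finite sum of point masses there. By \eqref{eqlocal}, $c_\alpha(n)$ then satisfies a linear recurrence with constant coefficients for $\alpha\in S$. Its terms are algebraic, so we can take the coefficients in $\Qb$. Hence $c_\alpha(n)$ grows at most exponentially in $\C$, contrary to Lemma \ref{lemgrowth}.

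By \eqref{eqbound}, $V(\phi)$ depends only on the restriction of $\phi$ to the classes in $S$. Let $T=dp^i$ with $i\geq1$. On these classes $x^T=\epsilon\exp(T\log x)$ for a single root of unity $\epsilon$, so
\[
x^T\equiv\epsilon(1+T\log x)\pmod{p^{2i}}.
\]
By \eqref{eqcrit}, $T$ is a quasiperiod when $i$ is large. Thus $Q(p^m)$ has the stated shape.

If $i>\kappa-b$, then $2i+b>i+\kappa$, and the congruence gives $\delta(x^T)=i+\kappa$. Under the hypothesis of (1), this applies to $i=m-\lfloor\kappa\rfloor$ and to $i=m-\lfloor\kappa\rfloor-1$. By \eqref{eqcritdelta}, the first value gives a quasiperiod and the second does not. This proves (1).

For (2), take $T=Q(p^m)$ and $\lambda$ as in \eqref{eqcrit}. By \eqref{eqcut}, $V(\one_\alpha)\geq m$ whenever $\alpha^T$ differs from the reduction of $\lambda$. Since $d\nmid T$, the map $\alpha\mapsto\alpha^T$ is not constant on $S$. If $p\nmid2N$, then $S$ is a coset by Lemma \ref{lemsieve}, so each fibre contains at most half of $S$.
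\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Proposition \ref{propperiod} gives \eqref{eqmain} with $e=\lfloor\kappa\rfloor$. Now let $p\nmid2N$. Then $e\geq1$, and the rest of (2) follows from Lemmas \ref{lemsieve} and \ref{lemtheta}.

For (1), put $T=(p-1)p^{m-1}$. Modulo $p^m$ we have $A_{n+T}\equiv A_n$, and $B_{n+T}\equiv B_n\equiv0$ if $n\geq m$. So $c(n+T)\equiv\rho^{-4T}c(n)$. Applying Proposition \ref{propKatz} to $E_{2p-2}-1$, whose coefficients are divisible by $p$, gives $\rho^{4p-4}\lambda_p\equiv1\pmod p$. Hence $\lambda_p$ is a unit and $\rho^{-4T}\equiv\lambda_p^{\,p^{m-1}}\pmod{p^m}$. For $p>3$, the same argument applied to $E_{p-1}-1$ proves the claims in the remark after the theorem.

For (3), take any $T$ and $\lambda$ as in \eqref{eqcrit}. Then $A_{n+T}\equiv\lambda A_n$ for all $n\geq0$, so the congruence \eqref{eqquasi} holds at $n$ exactly when $B_{n+T}\equiv\lambda B_n$. Since $B_n\to0$, it follows that
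\begin{equation}\label{eqpre}
n_0(p^m)=\min\{n'\geq0: v(B_n)\geq m\text{ for all }n\geq n'\}.
\end{equation}
If $s=\infty$, then $B_n=0$ for $n\geq1$ by \eqref{eqbound}. Otherwise \eqref{eqbound} gives
\[
p^{-sn}B_n\equiv\int_{p^s\Z_p^\times}(x/p^s)^n\,d\mu=p^{-sn}\ev(D^nf^{(s)})\pmod{p^n}.
\]
The right side is integral and purely periodic modulo every power of $p$. It is not identically zero because $f^{(s)}\neq0$. So $v(B_n)\geq sn$ for all $n$, and $v(B_n)=sn+O(1)$ along an arithmetic progression. Now (3) follows from \eqref{eqpre}.
\end{proof}

\subsection{Galois conjugates and proof of Theorem \ref{thmuniform}}
Here $f$ and the $\Gamma$-orbit of $\tau_0$ are fixed, and all implied constants depend only on them. The triple $(\mathcal E,dz,i_{4N})$, with $\mathcal E=\mathcal E_{\tau_0}$, depends only on the orbit. Fix a number field $L$ over which it is defined and which contains $K=\Q(\tau_0)$, the $a(\nu)$, and $E_2^*(\tau_0)/\Theta(\tau_0)^4$.

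\begin{lemma}\label{lemgalois}
We have $c(n)\in L$. For each large split $p$ there is a surjective character $u:\operatorname{Gal}(\Qb/L)\to\F_p^\times$ such that $\sigma(c_\alpha(n))=c_{u(\sigma)^2\alpha}(n)$ for all $\sigma$, $\alpha$, and $n$.
\end{lemma}
\begin{proof}
The form $\Theta D^nf_\alpha$ is a polynomial in $E_2$ whose coefficients are modular forms of integral weight on $\Gamma_1(4Np^2)$ with $q$-expansions over $L$. By the $q$-expansion principle, they are defined over $L$ as functions of triples. The number $c_\alpha(n)$ is the value of $(\Theta D^nf_\alpha)^*$ at $(\mathcal E,dz,i)$, where $i=i_{4Np^2}$. So $\sigma(c_\alpha(n))$ is its value at $(\mathcal E,dz,\sigma i\sigma^{-1})$. The same argument in level $4N$ gives $c(n)\in L$.

Let $p$ be unramified in $L$, prime to $2N$ and to the conductor of the CM order, and such that $\mathcal E/L$ has good reduction above $p$. Since $\tau_0$ is adapted, $i(\mu_{p^2})=\mathcal E[\mathfrak p^2]$, where $\mathfrak p$ is the prime of $K$ below $v$. The Galois group acts on this subgroup by a character $\psi$. Put $u=\chi_{\mathrm{cyc}}/\psi$, with $\chi_{\mathrm{cyc}}$ the cyclotomic character.

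Then $\sigma i\sigma^{-1}$ equals $i$ on $\mu_{4N}$ and $u(\sigma)^{-1}i$ on $\mu_{p^2}$. This change of level structure amounts to applying $\gamma\in\Gamma\cap\Gamma_0(p^2)$ with $a_\gamma\equiv u(\sigma)\pmod{p^2}$, so the formula follows from Lemma \ref{lemsieve}(1).

At a prime of $L$ above $\overline{\mathfrak p}$ the group $\mathcal E[\mathfrak p^2]$ is \'etale. So $u=\chi_{\mathrm{cyc}}$ on the inertia group there, and $u$ is surjective.
\end{proof}

Call algebraic numbers $z$, which may depend on $p$ and other parameters, \emph{small} if there are positive integers $B,B'$, independent of all these, such that $(Bp)^Bz$ is an algebraic integer whose conjugates have absolute value at most $p^{B'}$. Smallness is preserved by bounded products, by sums of at most $p^2$ terms, and by taking roots of monic polynomials of bounded degree with small coefficients.

\begin{lemma}\label{lemsmall}
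The numbers $c_\alpha(n)$ with $n\leq n_1+1$ are small. If $z\neq0$ is small, then the mean of $v$ over the conjugates of $z$ over $L$ is $O(1)$.
\end{lemma}
\begin{proof}
Let $\wp$ be the Weierstrass function of the fixed lattice $\Lambda=\Lambda_{\tau_0}$. At a non-zero $p^2$-torsion point, the value of $\wp$ is small. Indeed, its denominator divides $p^2$ times a fixed integer, by the theory of division polynomials. Its conjugates are values of the same kind for finitely many lattices, so they are $O(p^4)$.

The lattice $\Lambda_j=p^{-1}2\pi i\,\Theta(\tau_0)^2(\Z(\tau_0+j/p)+\Z)$ contains $\Lambda$ with index $p^2$. Let $G_r$ denote the sum of the $(-r)$th powers of the non-zero points of a lattice, with Hecke summation for $r=2$. Summing over the non-zero cosets $z\in\Lambda_j/\Lambda$ gives
\[
G_2(\Lambda_j)=p^2G_2(\Lambda)+\sum_z\wp(z),\qquad G_r(\Lambda_j)=G_r(\Lambda)+\sum_z\frac{\wp^{(r-2)}(z)}{(r-1)!}\quad(r=4,6).
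\]
The even derivatives of $\wp$ are fixed polynomials in $\wp$, so these numbers are small. Hence so are the numbers $E_r^*(\tau_0+j/p)/\Theta(\tau_0)^{2r}$ for $r=2,4,6$, which are fixed rational multiples of $p^{-r}G_r(\Lambda_j)$.

The function $(\partial^nf)^2$ is a root of $\prod_\gamma(X-(\partial^nf)^2|\gamma)$, where $\gamma$ runs over $\Gamma\backslash\SL_2(\Z)$. The coefficients of this polynomial are fixed weighted homogeneous polynomials in $E_2^*,E_4,E_6$ over $\Qb$. Therefore $\partial^nf(\tau_0+j/p)/\Theta(\tau_0)^{2k+4n}$ is small, and by \eqref{eqsieve} so is $c_\alpha(n)$.

For the second claim let $y=(Bp)^Bz$. The sum of $v$ over the conjugates of $y$ over $L$ is at most the valuation of the norm of $y$ to $\Q$. This is at most $B'[\Q(y):\Q]\leq B'[L:\Q][L(y):L]$. So the mean for $y$, and hence for $z$, is at most $B'[L:\Q]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmuniform}]
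Since $c(n)\in L$, the function $Q$ depends on the embedding only through a place of $L$. By Theorem \ref{thmmain} we may therefore assume that $p$ is large.

By Lemma \ref{lemgrowth}, some fixed $c(n)$ with $n\geq1$ is non-zero. It is a unit for large $p$, so $V(1)=b=0$ by \eqref{eqmoments}. All $c_\alpha(n)$ lie in $\cO$ by \eqref{eqlocal}. By Lemmas \ref{lemsieve}(3) and \ref{lemgalois}, for each square class $\Sigma\subset S$ there is $n\leq n_1$ such that the numbers
\[
X_\alpha:=c_\alpha(n)\qquad(\alpha\in\Sigma)
\]
are all non-zero. The Galois group permutes them transitively.

\emph{The part prime to $p$.} Suppose that $d'\neq d$ in Proposition \ref{propperiod}. Then for some $\Sigma$ we have $v(X_\alpha)\geq m$ for at least half of the $\alpha\in\Sigma$. Lemma \ref{lemsmall} gives $m=O(1)$.

\emph{The power of $p$.} By Proposition \ref{propperiod}(1), it remains to show that $\kappa=O(1)$. As $p$ is large, it suffices to bound $t=\min(\kappa,p-1)$.

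Choose $\lambda$ with $V(\log-\lambda)=\kappa$. Then $v(\lambda)\geq1$, because $V(\log)\geq1$, $\kappa\geq1$, and $V(1)=0$. Let $\omega$ be the Teichm\"uller character and put $y=x\,\omega(\alpha)^{-1}\exp(-\lambda)-1\in\cO[x]$. On $\alpha+p\Z_p$ we have $v(y)\geq1$ and
\[
\log x-\lambda=\log(1+y)\equiv y\sum_{i=0}^{p-2}\frac{(-y)^i}{i+1}\pmod{p^{p-1}}.
\]
The last sum lies in $\cO[x]$ and takes unit values on $\alpha+p\Z_p$. So \eqref{eqbound} and \eqref{eqcut} give $V(\one_\alpha y)\geq t$. Fix $\Sigma$ and $n$ as above, and put $Y_\alpha=c_\alpha(n+1)$ and $\xi=\rho^{-4}\exp(\lambda)\in\cO^\times$. By \eqref{eqlocal},
\begin{equation}\label{eqratio}
Y_\alpha\equiv\xi\,\omega(\alpha)X_\alpha\pmod{p^t}\qquad(\alpha\in\Sigma).
\end{equation}

Let $\eta$ generate the squares in $\F_p^\times$. We eliminate $\xi$ and $\omega$ by forming
\[
Z_\alpha=Y_\alpha Y_{\eta^2\alpha}X_{\eta\alpha}^2-Y_{\eta\alpha}^2X_\alpha X_{\eta^2\alpha}\qquad(\alpha\in\Sigma).
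\]
These numbers are small, they form one Galois orbit over $L$, and $v(Z_\alpha)\geq t$ by \eqref{eqratio}. If they are non-zero, Lemma \ref{lemsmall} gives $t=O(1)$.

Suppose that they vanish. Then there is $\epsilon$, independent of $\alpha$, with
\begin{equation}\label{eqepsilon}
Y_{\eta\alpha}X_\alpha=\epsilon\,Y_\alpha X_{\eta\alpha}\qquad(\alpha\in\Sigma).
\end{equation}
If the $Y_\alpha$ vanish, we take $\epsilon=0$. Otherwise they are all non-zero. Then $\epsilon$ is Galois invariant, so it lies in $L$, and the product of \eqref{eqepsilon} over $\Sigma$ gives $\epsilon^{(p-1)/2}=1$. For large $p$ the field $L$ contains no root of unity of order $(p-1)/2$, so $\epsilon\neq\omega(\eta)$.

In both cases $\omega(\eta)-\epsilon$ is a unit. Substituting \eqref{eqratio} into \eqref{eqepsilon} now gives $v(X_\alpha X_{\eta\alpha})\geq t$ for all $\alpha\in\Sigma$. These products are small and non-zero, and they form one Galois orbit. So again $t=O(1)$.
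\end{proof}

\subsection{Fermat quotients and proof of Theorem \ref{thmgeneric}}
Let $\Phi(x)=(x^{p-1}-1)/p$. The next lemma reduces the power of $p$ in the period to a single condition.

\begin{lemma}\label{lemtest}
Let $p\nmid2N$, $V(1)=0$, and $m\geq2$. Then $(p-1)p^{m-2}$ is a quasiperiod modulo $p^m$ if and only if $\delta(\Phi)\geq1$.
\end{lemma}
\begin{proof}
On $\Z_p^\times$ we have $x^{(p-1)p^{m-2}}\equiv1+p^{m-1}\Phi(x)\pmod{p^m}$. Apply \eqref{eqbound} and \eqref{eqcritdelta}.
\end{proof}

The counting at the end of the next proof follows Lenstra's argument for Fermat quotients \cite{Lenstra}.

\begin{lemma}\label{lemfermat}
If $p$ is large in terms of $f$, there are $0<\nu,\nu'<p$ such that $a(\nu)$ and $a(\nu')$ are units and $\Phi(\nu)\not\equiv\Phi(\nu')\pmod p$.
\end{lemma}
\begin{proof}
The finitely many Galois conjugates of $f$ are modular forms, so the norm of $a(\nu)$ grows at most polynomially in $\nu$. Hence there is $0<\theta<1$ such that, for large $p$, every non-zero $a(\nu)$ with $\nu\leq p^\theta$ is a unit.

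Fix $\nu_0\geq1$ with $a(\nu_0)\neq0$, and let $h=\dim M_k(\Gamma)$. For a prime $\ell\equiv1\pmod{4N}$ and $F\in M_k(\Gamma)$, let $u_j(F)$ be the coefficient of $F$ with index $\nu_0\ell^{2j}$. Shimura's formula \cite[Theorem 1.7]{Shimura} gives
\[
u_j(F|T_{\ell^2})=u_{j+1}(F)+\ell^{2k-2}u_{j-1}(F)\qquad(j\geq1).
\]
Let $P$ be the characteristic polynomial of $T_{\ell^2}$. Expanding $u_h(f|P(T_{\ell^2}))=0$ by this rule expresses $\ell^{(2k-2)h}a(\nu_0)$ as a linear combination of $u_1(f),\ldots,u_{2h}(f)$. So $a(\nu_0\ell^{2j})\neq0$ for some $j$ with $1\leq j\leq2h$.

Fix an integer $r>8h/\theta$, and suppose that the lemma fails for a large $p$. If $\ell\leq p^{2/r}$, then $\nu_0\ell^{2j}\leq p^\theta$, and so
\[
0\equiv\Phi(\nu_0\ell^{2j})-\Phi(\nu_0)\equiv2j\,\Phi(\ell)\pmod p.
\]
Thus $\ell^{p-1}\equiv1\pmod{p^2}$ for all primes $\ell\equiv1\pmod{4N}$ up to $p^{2/r}$. The products of $r$ such primes give $\gg p^2/(\log p)^r$ solutions of $x^{p-1}\equiv1\pmod{p^2}$ in $[1,p^2]$. There are only $p-1$ solutions, which is a contradiction.
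\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgeneric}]
We need only that $p\nmid2N$ and that $\nu,\nu'$ as in Lemma \ref{lemfermat} exist. Let $\beta,\beta'$ be their classes in $\F_p$, and put
\[
R=f_{\beta'}\cdot\Phi(D)f_\beta-f_\beta\cdot\Phi(D)f_{\beta'}.
\]
Its $q$-expansion is integral. Since $\nu,\nu'<p$, its coefficient at $q^{\nu+\nu'}$ is the unit $(\Phi(\nu)-\Phi(\nu'))a(\nu)a(\nu')$. So $v_q(R)=0$.

By Proposition \ref{propKatz}(2) and Lemma \ref{lemsquare}, after excluding finitely many fields we have $v(\ev(G))=v_q(G)$ for each of
\[
R,\qquad f_\alpha\quad(\alpha\in\F_p^\times),\qquad D^nf_0\quad(0\leq n\leq p-1).
\]
Together with \eqref{eqbound}, this gives $V(\one_\alpha)=v_q(f_\alpha)$ for $\alpha\neq0$. In particular $V(1)=0$.

By \eqref{eqdiamond} and Lemma \ref{lemsieve}(1), the set $S_m=\{\alpha\neq0:v_q(f_\alpha)<m\}$ is a union of square classes. It contains $\beta$, so it has $d_m$ elements. The function $x^{d_mp^{m-1}}$ is constant modulo $p^m$ on these classes, so $Q(p^m)$ divides $d_mp^{m-1}$ by \eqref{eqbound} and \eqref{eqcrit}. Conversely, if $T$ is a quasiperiod, then \eqref{eqcut} shows that $\alpha^T$ is constant on $S_m$. Hence $d_m\mid Q(p^m)$.

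Suppose that $V(\Phi-\lambda)\geq1$ for some $\lambda$. Then $\ev(\Phi(D)f_\alpha)\equiv\lambda\ev(f_\alpha)\pmod p$ for $\alpha=\beta,\beta'$, and so $\ev(R)\equiv0\pmod p$. This is false, so $\delta(\Phi)<1$. Lemma \ref{lemtest} now gives $p^{m-1}\mid Q(p^m)$, and therefore $Q(p^m)=d_mp^{m-1}$.

Finally, suppose that $a(\nu)$ is a unit for some $\nu$ with $v(\nu)=1$. Then $v(B_n)=v_q(D^nf_0)=n$ for $0\leq n\leq p-1$. By \eqref{eqbound}, the class of $p^{-n}B_n$ modulo $p$ has period $p-1$ for $n\geq1$. So $v(B_n)=n$ for all $n$, and \eqref{eqpre} gives $n_0(p^m)=m$.
\end{proof}

\section{Examples}\label{secexamples}
We return to the forms considered in \cite{GMR}, always with $\Omega=\Theta(\tau_0)$.

\begin{example}
Let $f=\Theta$, $\tau_0=i$, and $p=5$, so that $S=\{\pm1\}$ and $Q(5^m)$ divides $2\cdot5^{m-1}$. Put $\varepsilon=\sqrt2-1$ and $z=\varepsilon^2/2$. The recursion in \cite[Section 4]{GMR} gives
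\[
c(n)/z^n=1,\ -\varepsilon,\ 1,\ 3\varepsilon,\ 17,\ -9\varepsilon,\ \ldots
\]
Recall from \eqref{eqpre} that $n_0(p^m)\leq m$. Since $c(1)c(3)-c(2)^2$ is a unit, $Q(5)=2$. Since $c(4)/c(2)=17z^2$ and $c(5)/c(3)=-3z^2$ differ modulo $25$, we have $Q(25)=10$. Lemma \ref{lemtest} then shows that $Q(5^m)=2\cdot5^{m-1}$ for all $m\geq1$.
\end{example}

\begin{example}\label{exRomik}
Keep $f=\Theta$ and $p=5$, but let $\tau_0=i/2$. Then $c(n)=0$ for odd $n$, and the numbers $32^nc(2n)$ are Romik's integers $1,1,-1,51,849,\ldots$. So $A_n=0$ for odd $n$, and $A_2$ is a unit. Since $x^2\equiv1\pmod5$ on the classes in $S$, we have $\lambda:=A_2/A_0\equiv1\pmod5$. For even $n$ it follows that
\[
\int_{\Z_5^\times}x^n(x^2-\lambda)\,d\mu=\int_{\Z_5^\times}(x^n-1)(x^2-\lambda)\,d\mu\equiv0\pmod{25}.
\]
Hence $2$ is a quasiperiod modulo $25$, and $e\geq2$ by Lemma \ref{lemtest}. On the other hand, the proof of Theorem \ref{thmgeneric} applies to $\Theta$ and $p=5$, with $\nu=1$ and $\nu'=4$. So the set of exceptional fields is finite but not empty.
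\end{example}

\begin{example}
Let $p=11$, and let $f$ be $120$ times the Cohen--Eisenstein series of weight $5/2$,
\[
f=1-10q-70q^4-48q^5-120q^8-\cdots-1440q^{33}-\cdots.
\]
We can take $\nu=1$ and $\nu'=4$, because $4^{10}\not\equiv1\pmod{121}$. The coefficients $a(8)$ and $a(33)$ are units, and $8$ is a non-residue. So at every CM point in whose field $11$ splits, outside finitely many fields,
\[
Q(11^m)=10\cdot11^{m-1}\quad\text{and}\quad n_0(11^m)=m\qquad\text{for all }m\geq1.
\]
At these points both the period and the starting index in the theorem of \cite{GMR} are best possible.
\end{example}

\begin{thebibliography}{99}
\bibitem{Bruinier} J. H. Bruinier, \emph{On a theorem of Vign\'eras}, Abh. Math. Sem. Univ. Hamburg \textbf{68} (1998), 163--168.
\bibitem{Cipra} B. A. Cipra, \emph{On the Niwa--Shintani theta-kernel lifting of modular forms}, Nagoya Math. J. \textbf{91} (1983), 49--117.
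\bibitem{DG} B. Datskovsky and P. Guerzhoy, \emph{$p$-adic interpolation of Taylor coefficients of modular forms}, Math. Ann. \textbf{340} (2008), 465--476.
\bibitem{FH} W. Fulton and J. Harris, \emph{Representation theory: a first course}, Graduate Texts in Math. 129, Springer, 1991.
\bibitem{Gouvea} F. Q. Gouv\^ea, \emph{Arithmetic of $p$-adic modular forms}, Lecture Notes in Math. 1304, Springer, 1988.
\bibitem{GMR} P. Guerzhoy, M. H. Mertens, and L. Rolen, \emph{Periodicities for Taylor coefficients of half-integral weight modular forms}, arXiv:1904.09040.
\bibitem{Katz} N. M. Katz, \emph{$p$-adic interpolation of real analytic Eisenstein series}, Ann. of Math. \textbf{104} (1976), 459--571.
\bibitem{KaM} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies 108, Princeton Univ. Press, 1985.
\bibitem{KL} J. Kim and Y. Lee, \emph{$p$-adic properties for Taylor coefficients of half-integral weight modular forms on $\Gamma_1(4)$}, arXiv:2109.08778.
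\bibitem{KM} C. Krattenthaler and T. W. M\"uller, \emph{The congruence properties of Romik's sequence of Taylor coefficients of Jacobi's theta function $\theta_3$}, arXiv:2304.11471.
\bibitem{LS} H. Larson and G. Smith, \emph{Congruence properties of Taylor coefficients of modular forms}, arXiv:1406.2999.
\bibitem{Lenstra} H. W. Lenstra, Jr., \emph{Miller's primality test}, Inform. Process. Lett. \textbf{8} (1979), 86--88.
\bibitem{OR} C. O'Sullivan and M. S. Risager, \emph{Non-vanishing of Taylor coefficients and Poincar\'e series}, arXiv:1008.5092.
\bibitem{Romik} D. Romik, \emph{The Taylor coefficients of the Jacobi theta constant $\theta_3$}, Ramanujan J. \textbf{52} (2020), 275--290.
\bibitem{Scherer} R. Scherer, \emph{Congruences modulo primes of the Romik sequence related to the Taylor expansion of the Jacobi theta constant $\theta_3$}, arXiv:1904.04509.
\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, in: Modular functions of one variable VI, Lecture Notes in Math. 627, Springer, 1977, 27--67.
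\bibitem{Shimura} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. \textbf{97} (1973), 440--481.
\bibitem{Wakhare} T. Wakhare, \emph{Romik's conjecture for the Jacobi theta function}, arXiv:1909.01485.
\bibitem{Zagier} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008, 1--103.
\end{thebibliography}
\end{document}
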